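\documentclass{amsart}

\newcommand{\nt}{\noindent}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\Ext}{{\mathrm{Ext}}}
\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\IY}{{\mathcal I}_Y}
\newcommand{\IZ}{{\mathcal I}_Z}
\newcommand{\IW}{{\mathcal I}_W}
\newcommand{\OS}{{\mathcal O}_S}

\begin{document}

\title{Reider's Theorem for Two Subschemes by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\nt {\bf 1. Introduction.} Let $L = \OS(H)$ be an ample line bundle on a smooth complex projective
surface $S$, and let $Z,W \subset S$ be subschemes of length $d$, which may overlap or coincide.
This note is about the vector space:
$$(*) \ \ \rH^1(S,K_S\otimes L\otimes \IZ\otimes \IW).$$
Arcara and Bertram proved the following version of Reider's theorem for it
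\cite[Corollaries 3.9 and 3.11]{AB11}:

\medskip

$\bullet$ When $H^2 > (2d+1)^2$, either $(*)$ is zero or $S$ carries a divisor $D$ with
$D^2 \le 0$ and $0 < D\cdot H \le D^2 + 2d$.

\medskip

$\bullet$ The space $(*)$ is zero when $L$ is the $(2d+2)$-th power of an ample line bundle,
and also when $\Pic(S) = \bZ H$ and $H^2 > 8d$.

\medskip

For disjoint $Z$ and $W$, this is Reider's theorem \cite{Rei88}, as extended by Beltrametti, Francia and
Sommese \cite{BFS89,BS91}, applied to the union $Z \cup W$. The difficulty in general is that the scheme
defined by $\IZ\IW$ may be much longer than $2d$. If both ideals are the $a$-th power of the ideal of a point,
it has length $a(2a+1)$, while $2d = a(a+1)$. Applied to that scheme, the classical theorem gives the wrong constants.

\medskip

The proof in \cite{AB11} goes through the derived category. It views the dual of $(*)$ as a space of morphisms
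$L\otimes \IZ \rightarrow \IW^\vee[1]$ in a tilted abelian category, puts a Bridgeland slope on that category,
and examines the sheaves, of every rank, that might destabilize either object. The authors remark that they see no
direct way to deduce the result from other forms of Reider's theorem. The other treatments that we know also rest on
Bridgeland stability: see \cite{AB13} for Picard rank one, and the work of Larsen and Tenie \cite{LT24}, who
extend the method to normal surfaces and refine it to produce effective divisors. Further Reider-type
applications of Bridgeland stability appear in \cite{BFPS26}.

\medskip

We give a direct deduction. A non-zero linear form on $(*)$ determines a symmetric bilinear form on the algebra
$\OS/\IZ\IW$, for which the ideals of $Z$ and $W$ are orthogonal. The form therefore has rank at most $2d$,
and its radical is the ideal of a {\it single} subscheme of length at most $2d$ that $K_S\otimes L$ fails to separate.
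The classical theorem now applies with the right constants.

\medskip

To keep the proof complete, we first go through the classical argument in \S 2. Its inputs are Serre duality, the
Hodge Index Theorem and the rank two case of the Bogomolov inequality, all of which are inputs of \cite{AB11} as well.
The reduction and the theorem are in \S 3, where $Z$ and $W$ may have different lengths and $D$ is effective.
The Bridgeland stability statements of \cite{AB11} are neither used nor reproved.
In \S 4, which is not needed for the proof, we show that the reduction can be reversed.

\medskip

The reduction has precedents. Passing from a linear form on an algebra to a Gorenstein quotient goes back
to Macaulay, and Buczy\'nska and Buczy\'nski \cite[\S 2]{BB14} show that Gorenstein subschemes account for all
linear spans of finite schemes. Our estimate of the length is a form of the standard duality between an ideal
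and its annihilator in such a quotient. For powers of a maximal ideal, estimates of this kind occur in the work of
Bernardi and Ranestad on cactus rank \cite{BR13}. Closest to our purpose is Langer's theorem \cite{Lan99} that
a $\lfloor k(k+4)/4\rfloor$-very ample line bundle on a smooth surface is $k$-jet ample, which he combines with
\cite{BS91} to obtain a Reider-type criterion for jets. What we add is the observation that the estimate is available for a
product of any two ideals of finite colength, and that it yields the theorem of Arcara and Bertram.

\bigskip

\nt {\bf 2. One Subscheme.} Fix $S$ and $L = \OS(H)$ as above. We write $l(Y)$ for the length of a finite
subscheme $Y$, and we allow $Y$ to be empty. A torsion-free sheaf $F$ of rank one on $S$ has the form
$F^{**}\otimes \IY$, where $F^{**}$ is a line bundle and $Y$ is finite, and then $c_2(F) = l(Y)$.
We use two standard theorems.

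\medskip

\nt {\bf Bogomolov Inequality} (see \cite[Theorems 3.4.1 and 7.3.1]{HL10}){\bf :} A torsion-free sheaf $E$ of rank two
on $S$ with $c_1(E)^2 > 4c_2(E)$ is not slope semistable for $H$. That is, it has a subsheaf $F$ of rank one
such that $E/F$ is torsion-free and:
$$c_1(F)\cdot H > \frac 12\, c_1(E)\cdot H.$$

\nt {\bf Hodge Index Theorem} (see \cite[V, Theorem 1.9 and Exercise 1.9]{Har77}){\bf :} Every divisor $D$ on $S$
satisfies $(D^2)(H^2) \le (D\cdot H)^2$.

\medskip

The next proposition and its proof are classical \cite{Rei88,BFS89,BS91}. The version with torsion-free
sheaves is the one recalled in \cite[\S 2]{AB11}.

\medskip

\nt {\bf Proposition 2.1:} Let $Y \subset S$ be a finite subscheme with $l(Y) \le m$, where $m$ is an integer and
$H^2 > 4m$. If $\rH^1(S,K_S\otimes L\otimes \IY) \ne 0$, then there is an effective divisor $D$ with:
$$\mbox{(i)} \ \ 0 < D\cdot H < \frac 12 H^2 \ \ \ \ \mbox{and} \ \ \ \ \mbox{(ii)} \ \ D\cdot H \le D^2 + m.$$
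If in addition $H^2 > (m+1)^2$, then $D^2 \le 0$.

\medskip

{\bf Proof:} By Serre duality $\Ext^1(L\otimes \IY,\OS) \ne 0$, so there is a non-split sequence:
$$0 \rightarrow \OS \rightarrow E \rightarrow L\otimes \IY \rightarrow 0.$$
The sheaf $E$ is torsion-free, with $c_1(E) = H$ and $c_2(E) = l(Y) \le m$. Let $F \subset E$ be
the subsheaf given by the Bogomolov inequality. It has positive degree, so it does not lie in $\OS$.
Thus the map $\phi: F \rightarrow L\otimes \IY$ is non-zero, hence injective. Taking double duals, we find
$F^{**} \cong L(-D)$ with $D$ effective or zero. Therefore:
$$F \cong L(-D)\otimes \cI_U \ \ \ \mbox{and} \ \ \ E/F \cong \OS(D)\otimes \cI_V$$
for finite subschemes $U$ and $V$. The bound on $c_1(F)\cdot H$ reads $D\cdot H < \frac 12H^2$, and
(ii) follows from:
$$l(Y) = c_2(E) = D\cdot (H-D) + l(U) + l(V).$$
If $D$ were zero, the cokernel of $\phi$ would have length $l(U) - l(Y) = -l(V) \le 0$. Then $\phi$ would be
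an isomorphism, and its inverse would split the sequence. So $D \ne 0$, and $D\cdot H > 0$ as $H$ is ample.
This proves (i).

\medskip

Now suppose that $e = D^2 \ge 1$. The Hodge Index Theorem, (i) and (ii) give
$eH^2 \le (D\cdot H)^2 < \frac 12 H^2(e+m)$, so that $e < m \le m^2$. They also give:
$$eH^2 \le (e+m)^2 = e(m+1)^2 - (e-1)(m^2-e) \le e(m+1)^2$$
and hence $H^2 \le (m+1)^2$. \qed

\bigskip

\nt {\bf 3. Two Subschemes.} The step from two subschemes to one needs no positivity, smoothness or
restriction on the dimension.

\medskip

\nt {\bf Proposition 3.1:} Let $M$ be a line bundle on a complex projective variety $X$, and let $Z,W \subset X$ be
finite subschemes with $\rH^1(X,M\otimes \IZ\otimes \IW) \ne 0$. Then there is a finite subscheme
$Y \subset X$ such that:
$$\rH^1(X,M\otimes \IY) \ne 0 \ \ \ \mbox{and} \ \ \ l(Y) \le l(Z) + l(W).$$

{\bf Proof:} We may assume $\rH^1(X,M) = 0$, since otherwise $Y = \emptyset$ will do. Let
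$T = \mathrm{Spec}(A)$ be the finite subscheme of $X$ defined by $\IZ\IW$. Trivialize $M$ on $T$, and let
$\rho:\rH^0(X,M) \rightarrow A$ be the restriction map. The surjection $\IZ\otimes \IW \rightarrow \cI_T$
is an isomorphism away from the finite set $Z \cap W$, so its kernel has no higher cohomology, and:
$$\rH^1(X,M\otimes \IZ\otimes \IW) \cong \rH^1(X,M\otimes \cI_T) \cong \mathrm{coker}(\rho).$$
Hence there is a non-zero linear form $\lambda:A \rightarrow \bC$ with $\lambda\circ\rho = 0$. Let $Y \subset T$
be defined by the ideal:
$$N = \{ x \in A \ | \ \lambda(xy) = 0 \ \mbox{for all} \ y \in A\}.$$
Taking $y = 1$ shows that $\lambda$ descends to a non-zero form on $A/N = \rH^0(Y,M|_Y)$.
This form kills the image of $\rH^0(X,M)$, so $\rH^1(X,M\otimes \IY) \ne 0$.

\medskip

To bound the length, let $I,J \subset A$ be the ideals of $Z$ and $W$. Since $IJ = 0$, there is a linear map:
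$$I \rightarrow (A/J)^\vee; \ \ x \mapsto \big(y \mapsto \lambda(xy)\big)$$
to the dual vector space of $A/J$. Its kernel is $I \cap N$, and therefore:
$$l(Y) = \dim A/N \le \dim A/I + \dim I/(I\cap N) \le l(Z) + l(W).$$
\qed

\medskip

The theorem of Arcara and Bertram is the case $m = 2d$ of the following:

\medskip

\nt {\bf Theorem 3.2:} Let $L = \OS(H)$ be an ample line bundle on a smooth complex projective surface $S$.
Let $Z,W \subset S$ be finite subschemes, and let $m$ be an integer with $l(Z) + l(W) \le m$.

\medskip

(a) If $H^2 > (m+1)^2$ and $\rH^1(S,K_S\otimes L\otimes \IZ\otimes \IW) \ne 0$, then some effective
divisor $D$ satisfies:
$$D^2 \le 0 \ \ \ \mbox{and} \ \ \ 0 < D\cdot H \le D^2 + m.$$

(b) $\rH^1(S,K_S\otimes L^{\otimes k}\otimes \IZ\otimes \IW) = 0$ for every $k \ge m+2$.

\medskip

(c) If $\Pic(S) = \bZ H$ and $H^2 > 4m$, then $\rH^1(S,K_S\otimes L\otimes \IZ\otimes \IW) = 0$.

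\medskip

{\bf Proof:} For (a), apply Proposition 3.1 to $M = K_S\otimes L$, and then Proposition 2.1 to the resulting
subscheme $Y$, noting that $(m+1)^2 \ge 4m$.

\medskip

If (b) failed, then (a) would apply to $kH$, and would give a divisor with $0 < k(D\cdot H) \le m$. This is
impossible, because $D\cdot H$ is an integer and $k > m$.

\medskip

If (c) failed, the two propositions would give a divisor with $0 < D\cdot H < \frac 12 H^2$, and no integer
multiple of $H$ has this property. \qed

\medskip

\nt {\it Remark:} It makes no difference whether $\IZ\otimes \IW$ is read as an ordinary or a derived tensor product.
On a smooth surface, $\mathrm{Tor}_i(\IZ,\IW) \cong \mathrm{Tor}_{i+2}(\cO_Z,\cO_W) = 0$ at every point for $i > 0$.

\medskip

\nt {\it Example:} Let $\IZ = \cI_p^a$ and $\IW = \cI_p^b$ for a point $p \in S$, with $a + b = k+1$ and $|a-b| \le 1$.
Then:
$$l(Z) + l(W) = \binom{a+1}2 + \binom{b+1}2 = \left\lfloor \frac{k(k+4)}4 \right\rfloor + 1.$$
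The proof of Proposition 3.1 shows that a line bundle separating all subschemes of at most this length also
separates $k$-jets at $p$. This is the one-point case of Langer's theorem quoted in \S 1.

\bigskip

\nt {\bf 4. Is Anything Lost?} The bound in Proposition 3.1 is the right one for every line bundle, in the
following sense.

\medskip

\nt {\bf Proposition 4.1:} For $X$ and $M$ as in Proposition 3.1 and integers $a,b \ge 0$, these two conditions are equivalent:

\medskip

(a) $\rH^1(X,M\otimes \IY) = 0$ whenever $l(Y) \le a+b$.

\medskip

(b) $\rH^1(X,M\otimes \IZ\otimes \IW) = 0$ whenever $l(Z) \le a$ and $l(W) \le b$.

\medskip

{\bf Proof:} Proposition 3.1 shows that (a) implies (b). Assume (b), so that in particular $\rH^1(X,M) = 0$,
and suppose that (a) fails for $Y = \mathrm{Spec}(B)$. After trivializing $M$ on $Y$, choose a non-zero linear form
$\lambda$ on $B$ that kills the image of $\rH^0(X,M)$. Dividing $B$ by the radical as in \S 3, we may assume that the
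pairing $\lambda(xy)$ is non-degenerate.

\medskip

From a composition series of $B$, take an ideal $I$ of codimension $\min(a,\dim B)$. Its orthogonal complement $J$
is an ideal of codimension $\dim I \le b$. The ideal $IJ$ is killed by $\lambda$, so it is zero. Thus $I$ and $J$
define subschemes $Z$ and $W$ of lengths at most $a$ and $b$ with $\IZ\IW \subset \IY$. The quotient has finite support, so:
$$\rH^1(X,M\otimes \IZ\otimes \IW) \cong \rH^1(X,M\otimes \IZ\IW) \rightarrow \rH^1(X,M\otimes \IY)$$
is surjective. The target is non-zero, which contradicts (b). \qed

\medskip

In particular, the vanishing of $(*)$ for all pairs of length at most $d$ is equivalent to the classical vanishing
for all subschemes of length at most $2d$. Likewise, in higher dimensions, any vanishing theorem of the form (a)
carries with it one for pairs of subschemes, under the same hypotheses.

\end{document}
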